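\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{Linear syzygies, fat points and unions of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{intro}
Throughout, $K$ is an algebraically closed field of characteristic $0$,
$S=K[x_0,\dots,x_n]$ with $n\geq 3$, and $N_d=\dim S_d=\binom{n+d}{n}$.
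A closed subscheme $Z\subset\PP^n$ with saturated ideal $I$ has multiplication maps
$$\mu_d(Z):S_1\otimes I_d\to I_{d+1}.$$
The dimension of the cokernel is the number of minimal generators of $I$ of degree $d+1$.
The ideal generation problem asks whether these maps have maximal rank when $Z$ is a
general union of schemes of prescribed shapes. We study it for fat points and for lines.
Our results are uniform in $n$. In particular they apply when $d$ is fixed and $n$ grows.

\subsection*{Fat points}
The scheme $Z=m_1p_1+\dots+m_sp_s$ is defined by $\bigcap I_{p_j}^{m_j}$.
For general simple points, maximal rank was conjectured by Geramita and Orecchia \cite{GO}.
Hirschowitz and Simpson \cite{HS} determined the whole resolution when $n$ is fixed and
$s$ is sufficiently large. For higher multiplicities the problem has been studied mostly
in the plane, see Harbourne \cite{Ha}. There it was solved for double points by Id\`a
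\cite{I2} and for triple points by Gimigliano and Id\`a \cite{GI}. In $\PP^n$, Francisco
\cite{F} computed the resolution of at most $n+1$ general double or triple points.

The Hilbert function of any number of general double points in $\PP^n$ is given by the
theorem of Alexander and Hirschowitz \cite{AH}. We obtain the following counterpart for
the generators.

\begin{theorem}
\label{double}
Consider the pairs $(n,s)$ with $n\geq 3$ and $s(n+1)\geq\binom{n+5}{5}$, and let $d$ be
the least integer with $N_d>s(n+1)$. For all but finitely many such pairs, the ideal of
$s$ general double points of $\PP^n$ is minimally generated by $N_d-s(n+1)$ forms of
degree $d$ and by
$$\max\Big\{0,\ sn(n+1)-\frac{nd}{d+1}N_d\Big\}$$
forms of degree $d+1$.
\end{theorem}

The hypothesis on $s$ says that no quintic is singular at all the points.
The theorem follows from \ref{fat}, which allows arbitrary multiplicities
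$m_j\leq m$, not necessarily equal. For each $m\geq2$ it gives the maximal rank of $\mu_d$,
for any number of points, in all degrees $d\geq m^2+m$ and all dimensions $n\geq 3$,
outside an explicit finite set of pairs $(n,d)$.

\subsection*{Lines}
The Hilbert function of a general union of lines was found by Hartshorne and
Hirschowitz \cite{HH}, and the generators of its ideal in $\PP^3$ by Id\`a \cite{I1}.
Rice \cite{Ri} proved that the coordinate ring is Koszul, hence defined by quadrics,
when there are few lines compared with $n$. We treat the unions that lie on no quadric.

\begin{theorem}
\label{manylines}
For all but finitely many pairs $(n,s)$ with $n\geq 6$ and $3s\geq\binom{n+2}{2}$,
all the maps $\mu_d$ of a union of $s$ general lines of $\PP^n$ have maximal rank.
\end{theorem}

\subsection*{}
These theorems stop short of a complete classification. The finite sets that we leave out
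are large: for double points and $d=6$ our inequality needs $n$ to be about
$3\cdot 10^5$. Moreover, the degrees $d=4,5$ for double points and $d=2$ for lines are not
settled. See Section \ref{conj}.

Each component of $Z$ imposes a space of linear conditions on the linear syzygies of $S_d$,
and these syzygies form an irreducible representation of $\GL_{n+1}$. An argument of
Blomenhofer and Casarotti \cite{BC}, which goes back to {\AA}dlandsvik \cite{Ad}, shows that
the conditions have maximal rank unless their number is close to the dimension of the
representation. To deal with the remaining interval we let a few components approach a
line. Exactly one condition is lost, and the condition that replaces it in the limit
can be chosen freely in a pencil. With sufficiently many such pencils, Rado's theorem on
independent transversals gives the exact rank. Limits of conditions along a subvariety are
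the basis of the differential Horace method \cite{AH,HS}, and \cite{BC} has been combined
with that method for secant varieties in \cite{ABGO}. The proofs below use no induction on
$n$ or $d$, and so they need no initial cases.

\section{Linear syzygies}
\label{syz}

Fix $d\geq 2$ and set
$$E=\Ker(S_1\otimes S_d\to S_{d+1})
=\Big\{(f_0,\dots,f_n)\in S_d^{n+1} : \sum x_if_i=0\Big\}.$$
By Pieri's rule $E$ is the Schur module of shape $(d,1)$. Hence its dual $V=E^*$ is an
irreducible representation of $G=\GL_{n+1}$, of dimension
$$D=(n+1)N_d-N_{d+1}=\frac{nd}{d+1}N_d.$$
For a subscheme $Z$ with ideal $I$, let $C(Z)\subseteq V$ be the annihilator of
$\Ker\mu_d(Z)=E\cap I_d^{n+1}$. Then $C(Z\cup Z')=C(Z)+C(Z')$, and $\mu_d(Z)$ is injective
if and only if $C(Z)=V$. In general
\begin{equation}
\label{rank}
\rk\mu_d(Z)=(n+1)\dim I_d-D+\dim C(Z).
\end{equation}

We will use the two interpolation theorems mentioned above. For $s$ general double points
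and $j\geq 5$ one has $\dim I_j=\max\{0,N_j-s(n+1)\}$ by \cite{AH}. For $s$ general lines
and every $j\geq 0$ one has $\dim I_j=\max\{0,N_j-s(j+1)\}$ by \cite{HH}.

\begin{lemma}
\label{reduction}
\begin{itemize}
\item[(a)] If $Z$ is zero-dimensional, then $\dim C(Z)\leq n\deg Z$, and equality implies
that $\mu_d(Z)$ is surjective. Equality holds for a single fat point $ap$ with $a\leq d$.
\item[(b)] For a line $M$ one has $\dim C(M)=n(d+1)-1$. If $Z$ is a union of general lines
$M_1,\dots,M_s$ and the sum of the $C(M_j)$ is direct, then $\mu_d(Z)$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose coordinates such that $Z$ lies in the chart $x_0=1$. There
$f_0=-\sum_{i\geq1}x_if_i$, so $\Ker\mu_d(Z)$ is the kernel of the map
$E\to H^0(\mathcal O_Z)^n$ given by $f_1,\dots,f_n$. This proves the inequality. In case of
equality that map is onto, and hence $Z$ imposes independent conditions on $S_d$ and
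on $S_{d+1}$. Then \eqref{rank} reads $\rk\mu_d(Z)=N_{d+1}-\deg Z=\dim I_{d+1}$. The last
assertion holds because $f_1,\dots,f_n$ can be arbitrary elements of $x_0S_{d-1}$.

(b) The map $\mu_d(M)$ is surjective, so \eqref{rank} gives
$\dim C(M)=(n+1)(d+1)-(d+2)$. If the sum is direct, then \eqref{rank} gives
$\rk\mu_d(Z)\geq N_{d+1}-s(d+2)$, and we conclude by \cite{HH}.
\end{proof}

In both cases, then, it is enough to prove that the sum of the spaces attached to the
components of $Z$ is either direct or equal to $V$.

\section{Sums of general subspaces}
\label{sums}

In this section $V$ can be any irreducible representation of $G$, and $D=\dim V$.
A \emph{family of rank $r$} is an irreducible, $G$-stable, locally closed subset of the
Grassmannian of $r$-dimensional subspaces of $V$.

Let $\F_\tau$ be finitely many families, of ranks $r_\tau$. For a vector $a=(a_\tau)$ of
non-negative integers, a \emph{tuple of type $a$} consists of $a_\tau$ members of $\F_\tau$
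for every $\tau$. We write $\rho(a)$ for the dimension of the sum of a general tuple of
type $a$, and $w(a)=\sum a_\tau r_\tau$. Let $e_\tau$ be the unit vectors and
$\one=\sum e_\tau$. The number
$$c_\tau(a)=\rho(a)+r_\tau-\rho(a+e_\tau)$$
is the dimension of the intersection of a general member of $\F_\tau$ with the sum of a
general tuple of type $a$. It is non-decreasing in $a$.

For one family the next statement is the stationarity lemma of \cite{BC}. The same proof
works for several families, and we include it.

\begin{lemma}
\label{station}
If $c_\tau(a)>0$, then $\rho(a+r_\tau\one)=D$.
\end{lemma}

\begin{proof}
The numbers $c_\tau(a+j\one)$ with $0\leq j\leq r_\tau$ are non-decreasing and lie between
$1$ and $r_\tau$. So there is a $b=a+j\one$ with $j<r_\tau$ and $c_\tau(b)=c_\tau(b+\one)$.
Call this value $c$. Then $c_\tau(b+e_\sigma)=c$ for every $\sigma$.

Fix a general $\Lambda\in\F_\tau$. For a general tuple $X$ of type $b$, with sum $\Sigma X$,
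the space $U(X)=\Lambda\cap\Sigma X$ has dimension $c$. Suppose that $X'$ is obtained from
$X$ by replacing one member with a general member $\Lambda'$ of the same family. Both $U(X)$
and $U(X')$ lie in $\Lambda\cap(\Sigma X+\Lambda')$, which also has dimension $c$. Hence
$U(X)=U(X')$. Replacing the members one at a time, we see that $U(X)$ is a fixed space
$U\neq0$ for all $X$ in a dense open set $\Omega$.

For $g\in G$ it follows that $gU\subseteq\Sigma X$ for all $X\in g\Omega$. Since $V$ is
irreducible, finitely many translates $gU$ span it. The corresponding sets $g\Omega$ have a
dense intersection, and there $\Sigma X=V$. Thus $\rho(b)=D$.
\end{proof}

We will apply this in the presence of one family $\F_0$ of large rank. It is important
that the error term $\delta$ below is only linear in $r_0$.

\begin{lemma}
\label{window}
Let $\F_0,\dots,\F_h$ be families. Let $r\geq r_1,\dots,r_h$ and
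$\delta\geq r(r_0+\dots+r_h)$ be integers, and assume that $(a_0+r_0)r_0\leq D$.
\begin{itemize}
\item[(1)] If $w(a)\leq D-\delta$, then $\rho(a)=w(a)$.
\item[(2)] If $w(a)>D+\delta$, then $\rho(a)=D$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j<a_0$ we have $(j+r_0)r_0<D$. So \ref{station}, applied to $\F_0$ alone, shows that
$a_0$ general members of $\F_0$ have a direct sum. Adding the other members one at a time,
we obtain:

\smallskip
\noindent $(*)$ if $a'\leq a$ and $\rho(a')<w(a')$, then there are $\tau\geq1$ and $b$ with
$b+e_\tau\leq a'$ and $c_\tau(b)>0$.
\smallskip

(1) If $\rho(a)<w(a)$, then $(*)$ and \ref{station} give
$D=\rho(b+r_\tau\one)\leq w(b)+\delta<w(a)+\delta$, against the hypothesis.

(2) Let $T=\{\sigma : a_\sigma\geq r\}$. Set $a'_\sigma=a_\sigma-r$ for $\sigma\in T$ and
$a'_\sigma=0$ otherwise. Then $w(a')\geq w(a)-\delta>D$, so $(*)$ applies to $a'$. It gives
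an index $\tau\in T$ with $r_\tau\leq r$ and a vector $b\leq a'$ with $c_\tau(b)>0$.
By \ref{station}, applied to the families indexed by $T$, we get
$\rho(b+r\sum_{\sigma\in T}e_\sigma)=D$. As $b+r\sum_{\sigma\in T}e_\sigma\leq a$,
we are done.
\end{proof}

For a family $\F$ of rank $r$, let $\F^{[k]}$ be the closure, in the Grassmannian of
$kr$-dimensional subspaces, of the set of the direct sums of $k$ members of $\F$. If it is
not empty, then it is a family.

\begin{definition}
\label{pencil}
The family $\F$ has a pencil of order $k$ if there are subspaces $A\subset B\subseteq V$, of
dimensions $kr-1$ and $kr+1$, such that every subspace strictly between $A$ and $B$ belongs
to $\F^{[k]}$.
\end{definition}

\begin{remark}
\label{limit}
Members of $\F^{[k]}$ will be produced as follows. Take $kr$ vectors of $V$ that depend
polynomially on $\eps$ and are independent at $\eps=0$. Suppose that for general $\eps$ they
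lie in a sum of $k$ members of $\F$, or in a member of $\F^{[k]}$. By dimension they span it,
and so their span at $\eps=0$ belongs to $\F^{[k]}$.
\end{remark}

Pencils remove the interval left open by \ref{window}:

\begin{theorem}
\label{criterion}
Let $\F_1,\dots,\F_h$ be families of positive ranks $r_\tau\leq r$, and assume that
$\F_\tau$ has a pencil of order $k_\tau$. Let $\beta$ be an integer with
$\beta>\sum k_\tau r_\tau$. If $D\geq 5r\beta^2$, then
$$\rho(a)=\min\{D,w(a)\}\quad\text{for every } a\in\NN^h.$$
\end{theorem}

\begin{proof}
Set $w=w(a)$, $\delta=2r\beta$ and $t=2\delta$. By \ref{window}, with $\F_0$ consisting of
the zero subspace, we may assume that $D-\delta<w\leq D+\delta$. Then
$$w>5r\beta^2-2r\beta\geq t(\beta-1)\geq t\sum k_\sigma r_\sigma,$$
and hence $a_\tau\geq tk_\tau$ for some $\tau$. Let $A\subset B$ define the pencil of
$\F_\tau$. Choose general $g_1,\dots,g_t\in G$ and a general tuple of type
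$a-tk_\tau e_\tau$, with sum $Y$. Put $A_j=g_jA$ and $B_j=g_jB$.

We use \ref{window} twice, taking for $\F_0$ the orbit of $A$ and then the orbit of $B$, with
$a_0=t$. Its hypotheses hold, because in both cases $r_0\leq\beta$, and so
$$r(r_0+\dots+r_h)\leq\delta\quad\text{and}\quad (t+r_0)r_0\leq(4r+1)\beta^2\leq D.$$
The sums of the ranks are $w-t\leq D-\delta$ and $w+t>D+\delta$ respectively. Therefore
$$\dim\Big(Y+\sum A_j\Big)=w-t\quad\text{and}\quad Y+\sum B_j=V.$$

Let $U_j$ be the image of $B_j$ in $V/(Y+\sum A_j)$. Our choices are general, so by symmetry
$\dim\sum_{j\in J}U_j$ depends only on $|J|$. Denote it by $\gamma(|J|)$. The dimension of a
sum is a submodular function of $J$, and thus $\gamma$ is concave. We have $\gamma(0)=0$ and
$\gamma(t)=D-w+t$.

Rado's theorem (\cite{Ra}, see also \cite[Sect.~11.2]{Ox}) says that the largest dimension
spanned by vectors $u_1\in U_1,\dots,u_t\in U_t$ is
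$$\min_{J\subseteq\{1,\dots,t\}}\Big(\dim\sum_{j\in J}U_j+t-|J|\Big).$$
By concavity the minimum is attained at $|J|=0$ or at $|J|=t$, so it equals
$\min\{t,D-w+t\}$. It follows that there are subspaces $\Lambda_j$ strictly between $A_j$ and
$B_j$ with
$$\dim\Big(Y+\sum\Lambda_j\Big)=\min\{w,D\}.$$
Each $\Lambda_j$ is a limit of sums of $k_\tau$ members of $\F_\tau$. By semicontinuity
$\rho(a)\geq\min\{w,D\}$. The opposite inequality is clear.
\end{proof}

\section{The case of fat points}
\label{points}

Write $\ell_a=\binom{n+a-1}{n}$ for the degree of a point of multiplicity $a$.
This section is about the following statement.

\begin{theorem}
\label{fat}
Let $n\geq3$ and $m\geq 2$. Assume that
\begin{itemize}
\item[(a)] either $d\geq 2m^2$, or $d\geq m^2+m$ and $n\geq m+2$;
\item[(b)] $\binom{n+d}{n}\geq 11\,d^2n^2\ell_m^3$.
\end{itemize}
Then $\mu_d(Z)$ has maximal rank for $Z=m_1p_1+\dots+m_sp_s$, for every $s$, all
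multiplicities $m_j\leq m$ and general points $p_j\in\PP^n$.
\end{theorem}

For $1\leq a\leq d$ the spaces $C(ap)$ with $p\in\PP^n$ form a single orbit. By
\ref{reduction} it is a family $\F_a$ of rank $n\ell_a$. What we need is a pencil.

\begin{lemma}
\label{key}
Let $1\leq a\leq d$, and set $k=\lceil(d+1)/a\rceil$, $e=ka-d-1$ and $q=k-e-2$.
If $(n-1)q\geq e+2$, then $\F_a$ has a pencil of order $k$.
\end{lemma}

\begin{proof}
Note that $q\geq1$. Set $b=kn\ell_a$. We work in the chart $x_0=1$, with coordinates $t=x_1$
and $y=(x_2,\dots,x_n)$. The index $i$ runs from $1$ to $n$, and $u$ from $2$ to $n$.
Let $P_c$ be the space of the polynomials in $t$ of degree at most $c$, with $P_{-1}=0$.

An element of $E$ is a tuple $(f_1,\dots,f_n)$ of polynomials of degree at most $d$ such that
$\sum x_if_i$ has no term of degree $d+1$. Write
$$f_i=\sum_\alpha f_{i,\alpha}(t)\,y^\alpha\quad\text{with } f_{i,\alpha}\in P_{d-|\alpha|},$$
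and let $\lambda_{i,\alpha}$ be the coefficient of $t^{d-|\alpha|}$ in $f_{i,\alpha}$. In these
terms $E$ is defined by
\begin{equation}
\label{euler}
\lambda_{1,\alpha}+\sum_{u\,:\,\alpha_u>0}\lambda_{u,\alpha-e_u}=0\quad\text{for all }\alpha.
\end{equation}
For $c<d$, any choice of the $f_{i,\alpha}$ with $|\alpha|\leq c$ that satisfies \eqref{euler}
for $|\alpha|\leq c$ extends to an element of $E$. Indeed, define $\lambda_{1,\alpha}$ by
\eqref{euler} for $|\alpha|=c+1$, and set all the other new coefficients equal to $0$.

\medskip
\noindent\emph{Step 1: collinear points.}
Fix distinct $t_1,\dots,t_k\in K$ and put $Q=\prod(t-t_j)$. Let $E_0\subseteq E$ consist of the
tuples that vanish to order at least $a$ at all the points $(t_j,0)$. This means that
$Q^{a-|\alpha|}$ divides $f_{i,\alpha}$ whenever $|\alpha|<a$.

We count these conditions by increasing $|\alpha|$. Since $ka>d$, for $\alpha=0$ they say that
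$f_{i,0}=0$. By \eqref{euler} we have $f_{1,0}\in P_{d-1}$, so these are $n(d+1)-1$ conditions.
For $1\leq|\alpha|<a$ the first $d-|\alpha|$ coefficients of $f_{i,\alpha}$ are unconstrained by
\eqref{euler}, and $k(a-|\alpha|)\leq d-|\alpha|$ because $k\geq e+2$. So each such $\alpha$
gives $nk(a-|\alpha|)$ further independent conditions. As
$\sum_{|\alpha|<a}(a-|\alpha|)=\ell_a$, the codimension of $E_0$ is
$$n(d+1)-1+nk(\ell_a-a)=b-(ne+1).$$

On $E_0$ we have $\lambda_{1,e_u}=0$ by \eqref{euler}, and we can write
$$f_{i,e_u}=Q^{a-1}g_{iu}\quad\text{with } g_{1u}\in P_{q-1}
\text{ and } g_{iu}\in P_q \text{ for } i\geq2.$$
The count above, made one value of $|\alpha|$ at a time, also shows that the $g_{iu}$ take
arbitrary and independent values on $E_0$.

\medskip
\noindent\emph{Step 2: a first limit.}
Choose vectors $v_j=(v_{ju})\in K^{n-1}$ and move the points to $p_j(\eps)=(t_j,\eps v_j)$.
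The derivatives of order less than $a$ of the $f_i$ at these points are functionals on $E$ that
depend polynomially on $\eps$. Among them we select $b-(ne+1)$ that give a basis of the
annihilator of $E_0$ at $\eps=0$.

Now take $h\in P_e$ if $i=1$, and $h\in P_{e-1}$ if $i\geq2$. The functional
$$f\mapsto\sum_{j=1}^k\Res_{t=t_j}\frac{h(t)f_i(t,\eps v_j)}{Q(t)^a}\,dt$$
belongs to $\sum_jC(ap_j(\eps))$. It vanishes on all of $E$ at $\eps=0$, by the residue
theorem, since $\deg(hf_{i,0})\leq d+e-1=ka-2$. Divide it by $\eps$ and set $\eps=0$.
The restriction of the result to $E_0$ is
\begin{equation}
\label{new}
f\mapsto\sum_u\varphi_u(hg_{iu}),\qquad\text{where }\
\varphi_u(g)=\sum_{j=1}^kv_{ju}\frac{g(t_j)}{Q'(t_j)}.
\end{equation}
By the choice of the $v_j$ we can make $\varphi_2,\dots,\varphi_n$ arbitrary functionals on
$P_{k-1}$, and this space contains all the products $hg_{iu}$. As $h$ runs through bases,
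\eqref{new} gives $ne+1$ functionals on $E_0$. By \ref{limit}, whenever they are independent,
the annihilator in $V$ of their common kernel in $E_0$ belongs to $\F_a^{[k]}$.

\medskip
\noindent\emph{Step 3: a second limit.}
Choose distinct $z_1,\dots,z_e\in K$, and indices $u_1,\dots,u_e\in\{2,\dots,n\}$ among which no
value occurs more than $q$ times. Set $R=\prod(t-z_l)$. We use Step 2 with
$$\varphi_u(g)=\sum_{l\,:\,u_l=u}g(z_l)+\eta\,\psi_u(g),$$
where $\eta$ is a parameter and the $\psi_u$ are functionals on $P_{k-1}$.

For $h\in P_{e-1}$ and $\eta=0$, the functional \eqref{new} is
$\sum_lh(z_l)g_{iu_l}(z_l)$. As $h$ and $i$ vary, these span the same space as the evaluations
\begin{equation}
\label{eval}
g_{iu_l}(z_l),\qquad 1\leq i\leq n,\quad 1\leq l\leq e,
\end{equation}
which are $ne$ independent functionals on $E_0$ by the choice of the $u_l$. One functional
remains, the one with $i=1$ and $h=R$. It equals $\eta\chi$, where
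$$\chi=\sum_u\psi_u(Rg_{1u}).$$
Since multiplication by $R$ is injective, $\chi$ can be any functional of
$(g_{12},\dots,g_{1n})$.

Let $E_1\subseteq E_0$ be the common kernel of \eqref{eval}, and let $A$ be its annihilator in
$V$. Then $\dim A=b-1$ and $V/A=E_1^*$. Suppose that $\chi$ does not vanish on $E_1$.
Divide the last functional by $\eta$ and apply \ref{limit} to the parameter $\eta$. We find that
the preimage in $V$ of the line $K\chi\subset E_1^*$ belongs to $\F_a^{[k]}$. The restrictions
to $E_1$ of the functionals $\chi$ form a vector space of dimension $(n-1)q-e\geq2$.
The preimage $B$ of any plane in that space completes the pencil.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fat}]
Let $1\leq a\leq m$, and let $k_a=k$, $e$, $q$ be as in \ref{key}. Then $e\leq m-1$. If
$d\geq2m^2$, then $k\geq2m+1$ and $q\geq m$. If $d\geq m^2+m$, then $k\geq m+2$ and $q\geq1$.
So under either alternative in (a) we get $(n-1)q\geq m+1\geq e+2$, and $\F_a$ has a pencil of
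order $k_a$.

Set $r=n\ell_m$ and $\beta=(d+m)r$. We have $k_a\leq(d+a)/a$, and $\ell_a/a$ is non-decreasing
in $a$. Since $m\geq 2$, it follows that
$$\sum_{a=1}^mk_an\ell_a\leq\frac rm\sum_{a=1}^m(d+a)<\beta.$$
By (a) we have $d\geq3m\geq6$, and so (b) gives
$$D\geq\frac67\,nN_d\geq\frac{66}{7}\,d^2r^3\geq\frac{80}{9}\,d^2r^3\geq5r\beta^2.$$
By \ref{criterion}, the sum of the spaces $C(m_jp_j)$ is direct or equal to $V$. We conclude
with \ref{reduction}.
\end{proof}

Only finitely many pairs $(n,d)$ with $n\geq3$ and $d\geq m^2+m$ violate (a). For (b) we use:

\begin{lemma}
\label{finite}
Let $i,j\in\NN$ and $c>0$. The inequality $\binom{n+d}{n}\geq c\,n^id^j$ holds for all but
finitely many pairs $(n,d)$ with $d>i$ and $n>j$.
\end{lemma}

\begin{proof}
Set $l=i+j+1$. If $n,d\geq l$, then the left side is at least $\binom{n+d}{l}$, a polynomial of
degree $l$ in $n+d$. If $d<l$ is fixed, then it is a polynomial in $n$ of degree $d>i$. If $n<l$
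is fixed, then it is a polynomial in $d$ of degree $n>j$.
\end{proof}

The right side of (b) has degree $2$ in $d$, and degree $3m-1<m^2+m$ in $n$. Hence, for fixed $m$,
Theorem \ref{fat} applies to all but finitely many pairs with $n\geq3$ and $d\geq m^2+m$.

\begin{proof}[Proof of Theorem \ref{double}]
The hypothesis gives $d\geq6$. Each pair $(n,d)$ corresponds to finitely many values of $s$.
So, after discarding finitely many pairs $(n,s)$, we may assume that \ref{fat} applies with
$m=2$. By \cite{AH} we have $I_{d-1}=0$, and $Z$ imposes independent conditions on $S_d$.
Thus $I$ is $(d+1)$-regular, and it is generated in degrees $d$ and $d+1$. Since $\mu_d(Z)$ has
maximal rank, the number of generators of degree $d+1$ is the positive part of
$$\dim I_{d+1}-(n+1)\dim I_d=sn(n+1)-D.$$
This is the number in the statement.
\end{proof}

\section{The case of lines}
\label{lines}

The analogue of \ref{fat} is:

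\begin{theorem}
\label{lin}
Let $n\geq5$ and $d\geq3$, and assume that $\binom{n+d}{n}\geq7n^2(d+1)^5$. Then $\mu_d(Z)$ has
maximal rank for a union $Z$ of any number of general lines of $\PP^n$.
\end{theorem}

The spaces $C(M)$, with $M$ a line, form a family $\F$ of rank $r=n(d+1)-1$. Here the pencil
comes from $d+1$ lines with a common transversal.

\begin{lemma}
\label{keylines}
If $n\geq5$ and $d\geq3$, then $\F$ has a pencil of order $d+1$.
\end{lemma}

\begin{proof}
Fix distinct $t_0,\dots,t_d\in K$ and put $Q=\prod(t-t_j)$. For $v=(v_0,\dots,v_d)\in K^{d+1}$,
let $M_j(\eps)$ be the line through
$$p_j(\eps)=(1,t_j,0,0,0,\eps v_j,0,\dots,0)\quad\text{and}\quad(0,0,1,t_j,t_j^2,0,\dots,0).$$
Let $J$ be the ideal of the union of the lines $M_j(0)$, and let $A=\sum C(M_j(0))$.
We first show that $\dim A=(d+1)r-1$.

The $M_j(0)$ are rulings of a cubic scroll. Its ideal $H$ is generated by $x_5,\dots,x_n$ and by
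the $2$-minors of
$$\begin{pmatrix}x_0&x_2&x_3\\ x_1&x_3&x_4\end{pmatrix}.$$
In particular $H_{d+1}=S_1H_d$. With $P_c$ as in the proof of \ref{key}, the substitution
$(x_0,\dots,x_4)=(1,t,z,zt,zt^2)$ identifies $(S/H)_c$ with $\bigoplus_{i=0}^cP_{c+i}z^i$, and
$J/H$ with the multiples of $Q$. Thus
$$(J/H)_d=Q\bigoplus_{i=1}^dP_{i-1}z^i\quad\text{and}\quad
S_1(J/H)_d=Q\bigoplus_{i=1}^{d+1}P_iz^i.$$
So $J_d$ has codimension $(d+1)^2$ in $S_d$, and $S_1J_d$ has codimension $(d+1)(d+2)+1$ in
$S_{d+1}$. From \eqref{rank} we get
$$\dim A=(n+1)(d+1)^2-(d+1)(d+2)-1=(d+1)r-1.$$

For $f\in E$, the restriction of $f_1$ to the line $x_2=\dots=x_n=0$ is divisible by $x_0$.
Hence $f_1(1,t,0,\dots,0)\in P_{d-1}$, and the functional
$\sum_jf_1(p_j(\eps))/Q'(t_j)$ vanishes on $E$ at $\eps=0$. Dividing it by $\eps$ and setting
$\eps=0$ we obtain
$$\chi_v(f)=\sum_{j=0}^d\frac{v_j}{Q'(t_j)}\,\frac{\partial f_1}{\partial x_5}(p_j(0)).$$
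The coefficients of the restrictions of the $f_i$ to the lines $M_j(\eps)$ are polynomial in
$\eps$, and they span $A$ at $\eps=0$. By \ref{limit}, $A+K\chi_v$ belongs to $\F^{[d+1]}$
whenever $\chi_v\notin A$.

Finally, for $g\in K[x_0,x_1]_{d-2}$ the syzygy $f=(-x_1x_5g,\,x_0x_5g,\,0,\dots,0)$ is killed by
$A$, while $\chi_v(f)=\sum_jv_jg(1,t_j)/Q'(t_j)$. So the linear map $v\mapsto\chi_v$ from
$K^{d+1}$ to $V/A$ has rank at least $d-1\geq2$. Take for $B$ the preimage of a plane in its
image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Set $\beta=n(d+1)^2>(d+1)r$. Then
$$D\geq\frac34\,nN_d\geq5n^3(d+1)^5\geq5r\beta^2.$$
Now apply \ref{keylines}, \ref{criterion} and \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manylines}]
By \ref{finite}, only finitely many pairs $(n,d)$ with $n\geq6$ and $d\geq3$ violate the
hypothesis of \ref{lin}. For each of them, \cite{HH} shows that $I_d\neq0$ for only finitely
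many $s$. Discard these pairs $(n,s)$. For the remaining ones, since $I_2=0$, in every degree
$d$ either $I_d=0$ or \ref{lin} applies. For given $n$ and $s$ the regularity of $I$ is bounded,
so only finitely many degrees impose a condition of generality on the lines.
\end{proof}

\section{Low degrees}
\label{conj}

Some lower bound on $d$ is necessary in \ref{fat}, however large $n$ is.

\begin{example}
Let $Z$ consist of two double points. Every cubic in $I$ contains the line through them, but
some quartic in $I$ does not. So $\mu_3(Z)$ is not surjective. If $x$ is a linear form
vanishing on that line, then $x^2S_1\subseteq I_3$ has linear syzygies. So $\mu_3(Z)$ is not
injective either.
\end{example}

For double points and $d=4,5$, Lemma \ref{window} still applies, with $r=n(n+1)$ and
$\delta=r^2$. It confines the possible failures of maximal rank to the values of $s$ with
$$|s-D/r|\leq n(n+1).$$
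In these degrees there are too few points to form the pencils needed in \ref{criterion},
and we have not proved the following.

\begin{conjecture}
There are only finitely many triples $(n,d,s)$ with $n\geq3$ and $d\geq4$ for which the map
$\mu_d$ of $s$ general double points of $\PP^n$ fails to have maximal rank.
\end{conjecture}

\end{document}
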